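\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\X{\mathbb{X}}
\renewcommand{\div}{\mathrm{div}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ucd}{\overset{\bigtriangledown}{\bs}}
\newcommand{\ini}{\mathrm{init}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1 --}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Global strong solutions for differential viscoelastic models without an a priori bound on the stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chupin proved that a family of differential viscoelastic models has global strong solutions on the torus, provided that the coefficient $\eps$ of Larson's nonlinear term is positive and that the initial stress satisfies $\eps\,\tr\bs<2$. These two conditions keep the stress bounded. We show that in dimension two both can be dropped if the relaxation rate grows at least like $(\tr\bs)^9$, under monotonicity assumptions on the coefficients. This gives global regularity, for arbitrary data and without stress diffusion, for the Oldroyd-B model with a small polynomial damping and for the planar extended pom-pom model. With no growth assumption, we weaken the condition on the data to $\eps(\tr\bs-d(\det\bs)^{1/d})<2$. A blow-up example shows that this threshold is optimal. The existence results also hold in bounded domains with no-slip walls.
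\end{abstract}

\section{Introduction}

We study an incompressible polymeric fluid with velocity $v$, pressure $\pi$ and extra-stress $\bs$. It fills a domain $\Omega$ of dimension $d\in\{2,3\}$, which is either the torus $\T^d$ or a smooth bounded domain. In dimensionless form, and with the notations of the Appendix, the equations are
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t v+\chi\, v\cdot\nabla v-\Delta v+\nabla\pi=\div\bs,\qquad \div v=0,\\
&\ucd+a(\tr\bs)\bs+\eps\,(Dv:\bs)\bs=c(\tr\bs)\bd,\\
&v|_{\partial\Omega}=0,\qquad v|_{t=0}=v_\ini,\qquad \bs|_{t=0}=\bs_\ini .
\end{aligned}
\right.
\end{equation}
As in~\cite{Chupin}, we take $\chi=1$ if $d=2$ and $\chi=0$ if $d=3$.

\paragraph{A family of constitutive laws.}
The choice $\eps=0$, $a=c=1$ is the Oldroyd-B model. The choice $\eps>0$, $a=c=0$ is Larson's partially extending strand convection (PEC) model~\cite{Larson}. With $\eps=0$, $c$ constant and $a(s)$ growing like $\exp(\kappa\sqrt s)$, one obtains the isotropic version of the extended pom-pom (XPP) model of Verbeeten, Peters and Baaijens~\cite{VPB}, which is widely used for branched melts.

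\paragraph{What is known for large data.}
Global weak solutions exist for several nonlinear laws~\cite{Masmoudi}. Global strong solutions are known for certain shear flows~\cite{Renardy}, and in dimension two when the stress diffuses~\cite{CK}. Without diffusion there are conditional criteria, see~\cite{LMZ} and recently~\cite{Peng}. There are also unconditional results when the structure of the model bounds the stress, due to Constantin and Masmoudi~\cite{CM}, Constantin and Seregin~\cite{CS}, and Constantin and Sun~\cite{CSun}.

The work closest to ours is that of Chupin~\cite[Theorem 2.1]{Chupin}. He proves that~\eqref{sys} is globally well posed on the torus, for positive definite $\bs_\ini$, if $c>0$ or $c\equiv0$, if $\frac2\eps a(\frac2\eps)\ge d\,c(\frac2\eps)$, and if
\begin{equation}\label{old}
\eps>0\qquad\text{and}\qquad\eps\,\tr\bs_\ini<2 .
\end{equation}
His proof rests on the resulting bound $\tr\bs<2/\eps$. He leaves open the case $\eps=0$, the presence of walls, and the analysis of the XPP model.

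\paragraph{Removing the two conditions.}
Our results can be summarized as follows. Precise statements are in Subsections~\ref{sec:results} and~\ref{sec:xpp}.

\begin{theorem}
Consider regular data of any size, with $\bs_\ini$ positive definite.
\begin{enumerate}
\item Let $d=2$, $c=1$ and $a(s)=1+\kappa s^k$ with $\kappa>0$, $k\ge9$. For every $\eps\ge0$, the system~\eqref{sys} has a unique global strong solution. The same conclusion holds for the planar XPP model.
\item Let $\eps>0$, and let $a>0$, $c\ge0$ be constants, or $a=c=0$. The solution is global as soon as
\begin{equation}\label{new}
\eps\big(\tr\bs_\ini-d\,(\det\bs_\ini)^{1/d}\big)<2\quad\text{on }\overline\Omega .
\end{equation}
For $a=c=0$, there are data achieving equality in~\eqref{new} whose solution blows up in finite time.
\end{enumerate}
\end{theorem}

\paragraph{Why can one do without a bound on the stress?}
Take $\eps=0$ and put $\phi=\log(\mathrm e+\|\bs\|_{W^{1,q}})$. The usual argument combines
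\[
\phi'\lesssim\|\nabla v\|_{L^\infty},\qquad \|\nabla v\|_{L^\infty}\lesssim\|\bs\|_{L^\infty}\phi,\qquad a(\|\tr\bs\|_{L^\infty})\lesssim\|\nabla v\|_{L^\infty}.
\]
It leads to $\phi'\lesssim\phi^{k/(k-1)}$ for a power law and to $\phi'\lesssim\phi\log^2\phi$ for the XPP model. Neither inequality prevents blow-up.

We improve the first of the three inequalities. A planar flow can bring two particles together only by stretching the polymer. The stretched polymer relaxes, and it then forgets the difference between the two particles. Proposition~\ref{prop:ode} shows that this loss of memory offsets most of the compression, when regularity is measured with a small H\"older exponent adapted to the size of $\nabla v$.

For $\eps=0$, memory is measured in a modification of Hilbert's projective metric, whose use for positive evolutions goes back to Birkhoff~\cite{Birkhoff}. A related geometry of conformation tensors is used in~\cite{HMZG}. To treat the walls we subtract from $v$ the solution of a steady problem, a device borrowed from compressible fluids~\cite{SWZ}.

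\paragraph{Article outline.}
Section~\ref{sec:main} states the results for~\eqref{sys} and proves the existence theorems. Section~\ref{sec:others} treats the XPP model and the blow-up example. Section~\ref{sec:conclusion} lists what remains open.

\section{The PEC model with general relaxation}\label{sec:main}

\subsection{Structure of the constitutive law}

Along a particle path, with $M_{ij}=\partial_jv_i$ and $s=\tr\bs$, the law is the ordinary differential equation
\begin{equation}\label{ode}
\bs'=V_M(\bs)-a(s)\bs+c(s)\bd,\qquad V_M(\bs):=M\bs+\bs M^\dagger-\eps(M:\bs)\bs ,
\end{equation}
where $\tr M=0$. When $d=2$ and $\bs$ is positive definite, we set
\[
J=\sqrt{\det\bs},\qquad g=\frac sJ\ge2,\qquad \beta=\frac{s\,c}{2J^2}=\frac{c\,g^2}{2s}.
\]
Since $\tr\bs^{-1}=s/J^2$ and $|\bs|\le s$, equation~\eqref{ode} gives
\begin{equation}\label{scal}
\begin{gathered}
s'=(2-\eps s)\,M:\bs-as+2c,\qquad (\log J)'=\beta-a-\eps\,M:\bs,\\
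(\log g)'\le2|M|-\frac{c}{2s}(g^2-4).
\end{gathered}
\end{equation}
If $\eps>0$ we also set $\rho=2/(\eps J)$ and $\nu=\rho-g=(2/\eps-s)/J$. The equation for $\nu$ does not involve $M$:
\begin{equation}\label{nu}
\nu'=\rho\,(a-\eps c)-\beta\nu,\qquad\text{where}\quad\beta=\tfrac14\eps\,c\,g\rho .
\end{equation}

\subsection{Mathematical results}\label{sec:results}

We fix finite exponents $q>d$ and $r>2$ with $\frac d{2q}+\frac1r<\frac12$. The data always satisfy $v_\ini\in D^r_q$ and $\bs_\ini\in W^{1,q}$, with $\bs_\ini$ symmetric. A \emph{strong solution} on $[0,T]$ is a solution such that
\[
\begin{gathered}
v\in\X_T:=L^r(0,T;W^{2,q})\cap W^{1,r}(0,T;L^q),\\
\bs\in L^\infty(0,T;W^{1,q})\cap W^{1,r}(0,T;L^q).
\end{gathered}
\]
Let $\mathcal U$ be either the space of symmetric matrices or the cone of positive definite ones.

\begin{proposition}[local existence, uniqueness and stability]\label{prop:local}
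Assume that the right side of~\eqref{ode} is of class $C^1$ on $\mathcal U$, and that $\bs_\ini(\overline\Omega)\subset\mathcal U$. Then~\eqref{sys} has a unique maximal strong solution with stress in $\mathcal U$, defined on some interval $[0,T_\star)$. Any two strong solutions on $[0,T]$ satisfy
\[
\|(v_1-v_2,\bs_1-\bs_2)(t)\|_{L^2}\le C\,\|(v_1-v_2,\bs_1-\bs_2)(0)\|_{L^2},
\]
with $C$ depending on the solutions. If $\nabla v$ is bounded on $[0,T_\star)$ and $\bs$ stays in a compact subset of $\mathcal U$, then $T_\star=+\infty$.
\end{proposition}

The main theorem concerns functions $c\in C^1([0,\infty))$ and $a\in C^1((0,\infty))$ with the following properties.
\begin{itemize}
\item[(H1)] $c(0)>0$, and $0\le s\,c'(s)\le c(s)$ for all $s$.
\item[(H2)] For some $\ell\ge0$ and all large $s$,
\[
s^{9+4\ell}\lesssim a(s)\qquad\text{and}\qquad 2a(s)\le s\,a'(s)\lesssim s^\ell a(s).
\]
\item[(H3)] For all small $s$, $\ s\,a(s)\le2c(s)$ and $s|a(s)|+s^2|a'(s)|\lesssim1$.
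\end{itemize}

\begin{theorem}[global existence for all data]\label{th:main}
Let $d=2$ and $\eps\ge0$, and assume {\rm(H1)--(H3)}. For every $v_\ini$, and every $\bs_\ini$ which is positive definite on $\overline\Omega$, the strong solution of~\eqref{sys} is global.
\end{theorem}

\begin{remark}
Assumption {\rm(H1)} allows any positive constant, and any positive nondecreasing concave function. Assumption {\rm(H2)} allows polynomials of degree at least $9$ with positive leading coefficient ($\ell=0$), and $\exp(s^\theta)$ for any $\theta>0$ ($\ell=\theta$). Assumption {\rm(H3)} is automatic if $a\in C^1([0,\infty))$. It is included for the XPP model.
\end{remark}

The second theorem requires no growth of $a$. For $\eps>0$ and $R\ge2/\eps$, let
\[
\mathcal K_R=\Big\{\bs\ge0\ :\ \tr\bs-\frac2\eps\le\Big(1-\frac2{\eps R}\Big)\,d\,(\det\bs)^{1/d}\Big\}.
\]

\begin{theorem}[global existence without growth]\label{th:K}
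Let $d\in\{2,3\}$, $\eps>0$, $R\ge2/\eps$ and $a,c\in C^1([0,\infty))$. Assume that
\[
c\ge0\ \text{ on }[0,R],\qquad R\,a\ge d\,c\ \text{ on }[2/\eps,R].
\]
If $\bs_\ini$ takes its values in $\mathcal K_R$, then the strong solution of~\eqref{sys} is global.
\end{theorem}

The case $R=2/\eps$, $\Omega=\T^d$ contains~\cite[Theorem 2.1]{Chupin}. If $a>0$ and $c\ge0$ are constants, or if $a=c=0$, every large $R$ is admissible. By compactness of $\overline\Omega$, the theorem then covers all positive definite data satisfying~\eqref{new}. In particular it covers isotropic stresses of any size.

For $d=2$, condition~\eqref{new} reads $\eps(\sqrt{\mu_1}-\sqrt{\mu_2})^2<2$ in terms of the eigenvalues of $\bs_\ini$. No weaker condition on these eigenvalues is sufficient.

\begin{proposition}[blow-up]\label{prop:blow}
Let $\Omega=\T^2$, $a=c=0$, and let $\mu_1,\mu_2>0$ satisfy $\eps(\sqrt{\mu_1}-\sqrt{\mu_2})^2\ge2$. There is a constant $\bs_\ini$ with eigenvalues $\mu_1,\mu_2$ and the following property. For each $T>0$, if $U_0$ is large and $v_\ini=(U_0\sin x_2,0)$, then~\eqref{sys} has no strong solution on $[0,T]$.
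\end{proposition}

\subsection{Proofs of the existence results}

Constants $K$ depend only on $\Omega$, on the exponents and on $\eps,a,c$. Constants $C$ may also depend on the data and on a finite time horizon. Neither depends on the parameters $L$, $S$, $\alpha$ introduced below. We write $Q_t=(0,t)\times\Omega$.

\subsubsection{Estimates for the Stokes system}

Let $u=\mathcal S\bs$ solve $-\Delta u+\nabla\pi=\div\bs$, $\div u=0$, $u|_{\partial\Omega}=0$. We use four known facts, in which $1<p<\infty$.
\begin{itemize}
\item[(S1)] $\mathcal S$ is bounded from $L^p$ to $W^{1,p}$. The solution of the steady problem with a force $f$ is bounded in $W^{2,p}$ by $K\|f\|_{L^p}$. See~\cite[Chapter IV]{Galdi}.
\item[(S2)] $\nabla\mathcal S$ is bounded from $L^\infty$ to $BMO$, and from $C^{1/2}$ to itself. See~\cite{Breit}; on the torus this is Calder\'on--Zygmund theory.
\item[(S3)] The solution of the unsteady problem with force $f$ and initial value $v_0$ is bounded in $\X_T\cap C([0,T];D^r_q)$ by $C(\|f\|_{L^r(0,T;L^q)}+\|v_0\|_{D^r_q})$, uniformly for bounded $T$. See~\cite{GS}.
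\item[(S4)] If $v_0=0$ and $f=\div\Phi$, then $\|\nabla v\|_{L^p(Q_T)}\le C\|\Phi\|_{L^p(Q_T)}$. For $p>d+2$, the same bound holds for $\|v\|_{L^\infty(Q_T)}$. This is maximal regularity applied to $\mathcal A^{-1/2}v$, where $\mathcal A$ is the Stokes operator, combined with the description of the domains of its powers~\cite{Giga}.
\end{itemize}
We need to know how the Schauder estimate depends on the H\"older exponent.

\begin{lemma}\label{lem:schauder}
If $0<\alpha\le\frac12$, $S\ge1$ and $\|\bs\|_{L^\infty}\le S$, then
\[
[\nabla\mathcal S\bs]_\alpha\le\frac K\alpha\|\bs\|_{C^\alpha},\qquad
\|\nabla\mathcal S\bs\|_{L^\infty}\le\frac{KS}\alpha\log\big(\mathrm e+\|\bs\|_{C^\alpha}\big).
\]
\end{lemma}

\pf{Lemma~\ref{lem:schauder}}
Reflect $\bs$ across the boundary and mollify it at a scale $\varrho\le1$. The result $\bs_\varrho$ satisfies
\[
\|\bs-\bs_\varrho\|_{L^\infty}+\varrho^{1/2}\|\bs_\varrho\|_{C^{1/2}}\le K\varrho^\alpha\|\bs\|_{C^\alpha}.
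\]
By (S2), the mean oscillation of $\nabla\mathcal S\bs$ on $\Omega\cap B(x,\varrho)$ is therefore at most $K\min(S,\varrho^\alpha\|\bs\|_{C^\alpha})$. By (S1), its average at scale $1$ is at most $K\|\bs\|_{L^\infty}$. Now add the differences between averages at successive dyadic scales. We have $\sum_{i\ge0}2^{-i\alpha}\le K/\alpha$, and the minimum equals $S$ for at most $K\alpha^{-1}\log(\mathrm e+\|\bs\|_{C^\alpha})$ scales. Both estimates follow.
\qed

\subsubsection{Proof of the local result}

The proof of Proposition~\ref{prop:local} is standard; compare~\cite[Section 2.3]{Chupin}. Let $\bar v$ range over a large ball of divergence-free fields in $\X_T\cap L^\infty(0,T;D^r_q)$, with the prescribed initial and boundary values. Solve~\eqref{ode} along the paths of $\bar v$. For small $T$ the solution stays in a fixed compact subset of $\mathcal U$. Differentiating the equation gives
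\begin{equation}\label{grad}
\frac{\mathrm d}{\mathrm dt}\|\nabla\bs\|_{L^q}\le C(1+\|\nabla\bar v\|_{L^\infty})\|\nabla\bs\|_{L^q}+C\|\nabla^2\bar v\|_{L^q},
\end{equation}
with $C$ depending only on that compact set. Hence $\div(\bs-\chi\,\bar v\otimes\bar v)$ is $O(T^{1/r})$ in $L^r(0,T;L^q)$. By (S3), the Stokes solution $v$ with this force lies in the same ball.

Denote by a tilde the difference between two such constructions. Since $H^1\subset L^{2q/(q-2)}$, we have $\|\tilde{\bar v}\cdot\nabla\bs\|_{L^2}\le C\|\tilde{\bar v}\|_{H^1}$, and so
\[
\begin{gathered}
\frac{\mathrm d}{\mathrm dt}\|\tilde\bs\|_{L^2}\le C\big(\|\tilde\bs\|_{L^2}+\|\tilde{\bar v}\|_{H^1}\big),\\
\frac{\mathrm d}{\mathrm dt}\|\tilde v\|_{L^2}^2+\|\nabla\tilde v\|_{L^2}^2\le C\big(\|\tilde\bs\|_{L^2}^2+\|\tilde{\bar v}\|_{L^2}^2\big).
\end{gathered}
\]
For small $T$, the map $\bar v\mapsto v$ is thus a contraction in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, a space in which the ball is closed. The same two inequalities with $\bar v=v$ give stability and uniqueness.

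Finally, suppose that $T_\star<\infty$, that $\nabla v$ is bounded and that $\bs$ stays in a compact set. Then~\eqref{grad} and (S3) give $\|\nabla\bs(t)\|_{L^q}^r\le C+C\int_0^t\|\nabla\bs\|^r_{L^q}$. So $(v,\bs)$ is bounded in $D^r_q\times W^{1,q}$, and the construction extends it beyond $T_\star$. This is a contradiction.
\qed

\subsubsection{The velocity is steady up to a regular remainder}

\begin{lemma}\label{lem:vel}
Consider a maximal solution with $T_\star<\infty$.
\begin{enumerate}
\item If $\bs\in L^6(Q_{T_\star})$, then for $2\le p<\infty$ and uniformly in $t<T_\star$,
\[
\|\nabla v\|_{L^p(Q_t)}\le C\big(1+\|\bs\|_{L^p(Q_t)}\big).
\]
\item If $\bs$ and $d_t\bs$ belong to $L^p(Q_{T_\star})$ for all $p<\infty$, then $w=v-\mathcal S\bs$ belongs to $\X_{T_\star}$, and $\nabla w(t)$ is bounded in $C^{\alpha_0}$, where $\alpha_0=1-\frac2r-\frac dq$.
\end{enumerate}
\end{lemma}

\pf{Lemma~\ref{lem:vel}}
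1. For $d=3$ this follows from (S3) and (S4). For $d=2$, let $v_1$ be the Stokes solution with force $\div\bs$ and initial value $v_\ini$. It is bounded, and $\nabla v_1\in L^6(Q_{T_\star})$. By the energy inequality, $v_2=v-v_1$ belongs to $L^\infty(0,T_\star;L^2)\cap L^2(0,T_\star;H^1)$. Test its equation with $\mathcal Av_2$ and use Agmon's inequality $\|v_2\|_{L^\infty}^2\le K\|v_2\|_{L^2}\|\mathcal Av_2\|_{L^2}$:
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla v_2\|_{L^2}^2+\|\mathcal Av_2\|_{L^2}^2\le\|v\|_{L^\infty}^2\|\nabla v\|_{L^2}^2\le C(1+\|\mathcal Av_2\|_{L^2})\|\nabla v\|_{L^2}^2 .
\]
Hence $\frac{\mathrm d}{\mathrm dt}\|\nabla v_2\|_{L^2}^2\le C(1+\|\nabla v_1\|_{L^2}^4+\|\nabla v_2\|_{L^2}^4)$. Since $\|\nabla v_2\|_{L^2}^2$ is integrable, Gronwall's lemma bounds $v_2$ in $H^1$. Thus $v\otimes v$ lies in every $L^p(Q_{T_\star})$, and we apply (S4) to $\Phi=\bs-v\otimes v$.

2. By the first part, $v$ and $\nabla v$ lie in every $L^p(Q_{T_\star})$. Put $u=\mathcal S\bs$. Given a smooth $f$, let $\psi$ be the steady Stokes solution with force $f$. Writing $\partial_t\bs=d_t\bs-v\cdot\nabla\bs$ and using $v|_{\partial\Omega}=0$, we find
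\[
\int\partial_tu\cdot f=-\int\partial_t\bs:\nabla\psi=-\int d_t\bs:\nabla\psi-\int\bs:(v\cdot\nabla)\nabla\psi .
\]
By (S1) and duality, $\|\partial_tu\|_{L^p}\le K(\|d_t\bs\|_{L^p}+\|\,|v||\bs|\,\|_{L^p})$. Now $w$ solves the unsteady Stokes problem with initial value in $D^r_q$ and force $-\partial_tu-\chi\,v\cdot\nabla v$. This force lies in $L^r(0,T_\star;L^q)$. We conclude by (S3) and the embedding $D^r_q\subset C^{1+\alpha_0}$.
\qed

\subsubsection{Proof of Theorem~\ref{th:K}}

Extend $a$ and $c$ to $C^1$ functions on $\R$. The set $\mathcal K_R$ is closed and convex, because $\det^{1/d}$ is concave. It contains $\mathbf 0$ and $\frac Rd\bd$. Since $d(\det\bs)^{1/d}\le\tr\bs$, we have $\tr\bs\le R$ on $\mathcal K_R$.

We claim that $\mathcal K_R$ is invariant under~\eqref{ode}. Its tangent cones are convex. By Nagumo's theorem, it therefore suffices to show that $V_M(\bs)$ and $c\bd-a\bs$ both belong to the tangent cone at each $\bs\in\mathcal K_R$.

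For small times, the flow of $V_M$ sends $\bs$ to $F\bs F^\dagger/P$, where $F=\mathrm e^{tM}$ and $P=1+\frac\eps2(\tr(F\bs F^\dagger)-\tr\bs)$. It preserves positivity, and it divides both $\tr\bs-2/\eps$ and $(\det\bs)^{1/d}$ by $P$. So it preserves $\mathcal K_R$.

If $s<2/\eps$, then for small $t>0$ the matrix $\bs+t(c\bd-a\bs)$ is nonnegative with trace less than $2/\eps$. It thus lies in $\mathcal K_R$. If $s\ge2/\eps$, then
\[
c\bd-a\bs=\frac{dc}R\Big(\frac Rd\bd-\bs\Big)+\Big(a-\frac{dc}R\Big)(\mathbf 0-\bs)
\]
is a nonnegative combination of vectors pointing from $\bs$ to points of $\mathcal K_R$. The claim follows.

The stress is therefore bounded, and $|d_t\bs|\le C(1+|\nabla v|)$. Suppose $T_\star<\infty$. Both parts of Lemma~\ref{lem:vel} apply. With $Z=\mathrm e+\|\nabla\bs\|_{L^q}$, Lemma~\ref{lem:schauder} and (S1) give
\[
\|\nabla v\|_{L^\infty}\le C\log Z,\qquad\|\nabla^2v\|_{L^q}\le KZ+\|\nabla^2w\|_{L^q}.
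\]
By~\eqref{grad}, $Z'\le CZ\log Z+C\|\nabla^2w\|_{L^q}$. So $Z$ and $\nabla v$ are bounded, which contradicts Proposition~\ref{prop:local}.
\qed

\subsubsection{Loss of memory along a particle path}

The following statement concerns only the differential equation~\eqref{ode}. In it, $z$ represents the separation of two particles and $Y$ a perturbation of the stress.

\begin{proposition}\label{prop:ode}
Under the assumptions of Theorem~\ref{th:main}, there is a constant $K_0$, depending only on $\eps,a,c$, with the following property. Let $\mathcal B_0$ be a compact set of positive definite matrices. For every large $L$ there are a compact set $\mathcal B\supset\mathcal B_0$ of positive definite matrices and numbers $S\ge1$, $\alpha>0$, such that
\[
\tr\bs\le S\ \text{ on }\mathcal B,\qquad S/\alpha\le L^{1/2},\qquad\alpha\to0\ \text{ as }L\to\infty,
\]
and such that the following holds for every continuous trace-free $M(t)$ with $|M|\le L$.
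\begin{enumerate}
\item The set $\mathcal B$ is forward invariant under~\eqref{ode}.
\item Let $\bs$ solve~\eqref{ode} in $\mathcal B$, let $Y$ solve the equation linearized at $\bs$, and let $z'=Mz$, $z\ne0$. For $t_1\le t_2$ put
\[
\Gamma=\frac{K_0\alpha L}S,\qquad\Theta=\mathrm e^{\Gamma(t_2-t_1)}\Big(\frac{|z(t_2)|}{|z(t_1)|}\Big)^\alpha .
\]
Then, with $C$ depending on $\mathcal B_0$,
\begin{align}
|Y(t_2)|&\le CL\,\Theta\,|Y(t_1)|&&\text{if }\bs(t_1)\in\mathcal B_0,\label{Ya}\\
|Y(t_2)|&\le\alpha\Gamma\,\Theta\,|E|&&\text{if }Y(t_1)=V_E(\bs(t_1))\text{ with }\tr E=0.\label{Yb}
\end{align}
\end{enumerate}
\end{proposition}

\pf{Proposition~\ref{prop:ode}}
Fix $0<s_1\le1\le s_0$ such that (H3) holds for $s\le s_1$ and (H2) holds for $s\ge s_0$. If $\eps>0$, take $s_0\ge4/\eps$. By (H1), $c\ge c(0)$, and $c(s)\le Ks$ for $s\ge1$. We write
\[
A=s\,a'(s),\qquad j=s\,c'(s)/c(s)\in[0,1],
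\]
and we assume $Y\neq0$. Steps 1 and 2 apply to all $\eps$, Steps 3 and 4 treat $\eps=0$, and Step 5 treats $\eps>0$.

\medskip\noindent\emph{Step 1: compression forces relaxation.}
Since $\tr M=0$, we have $(z^\perp)'=-M^\dagger z^\perp$. So $n=z^\perp\cdot\bs z^\perp$ satisfies $n'=-(a+\eps M:\bs)n+c|z|^2$. By~\eqref{scal}, $(\log(n/J))'\ge-\beta$. Moreover $|z|^2/g\le n/J\le g|z|^2$. Hence, as long as $g\le g_1$,
\begin{equation}\label{compress}
\exp\Big(-\frac12\int_{t_1}^{t_2}\beta\Big)\le g_1\,\frac{|z(t_2)|}{|z(t_1)|}.
\end{equation}

\noindent\emph{Step 2: the linearized equation.}
Let $\lambda_\pm=h\pm m$, with $m\ge0$, be the eigenvalues of $\bs^{-1}Y$. They are locally Lipschitz in time, and
\begin{equation}\label{Ysize}
|Y|\le s\,(m+|h|).
\end{equation}
Choose eigenvectors $e_\pm$ which are orthonormal for the scalar product defined by $\bs$. Then $\lambda_\pm'=e_\pm\cdot(Y'-\lambda_\pm\bs')e_\pm$ almost everywhere. This is the usual formula when $m>0$. On the set $\{m=0\}$ we have $Y=h\bs$, so $Y'-h\bs'=h'\bs$ almost everywhere on that set.

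The linearized equation is
\[
Y'=MY+YM^\dagger-(a+\eps M:\bs)Y-(Ay+\eps M:Y)\bs+jc\,y\,\bd,\qquad y:=\frac{\tr Y}s .
\]
Since $\bs^{-1}=e_+\otimes e_++e_-\otimes e_-$, we have $|e_+|^2+|e_-|^2=s/J^2$. We may thus write $c|e_\pm|^2=\beta(1\mp\xi)$ with $|\xi|\le1$. Using $(Y-\lambda_\pm\bs)e_\pm=0$, we get
\begin{equation}\label{lam}
\lambda_\pm'=-\beta(1\mp\xi)(\lambda_\pm-jy)-Ay-\eps M:Y .
\end{equation}
By the Cayley--Hamilton theorem, $|\bs e_\pm|^2=s-J^2|e_\pm|^2=s(1\pm\xi)/2$. As $\tr Y=\sum_\pm\lambda_\pm|\bs e_\pm|^2$, this gives
\begin{equation}\label{y}
y=h+\xi m .
\end{equation}

\noindent\emph{Step 3: a contracting norm when $\eps=0$.}
In this case~\eqref{lam} and~\eqref{y} read
\begin{equation}\label{hm}
\begin{aligned}
h'&=-\beta\big[(1-j)h-(1+j)\xi m\big]-Ay,\\
m'&=-\beta\big[(1+j\xi^2)m-(1-j)\xi h\big].
\end{aligned}
\end{equation}
The matrix $M$ has disappeared. For a constant $\eta\in[0,\frac12]$ let
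\[
N=\max\big\{m+|h|,\ (2-\eta)m+\eta|h|\big\}.
\]
For $\eta=0$ this is the length of the smallest interval containing $0,\lambda_-,\lambda_+$, which is the infinitesimal form of Hilbert's metric. We claim that, almost everywhere,
\begin{equation}\label{contr}
0\le6\eta A\le\beta\ \text{ and }\ A\ge0\quad\Longrightarrow\quad N'\le-\eta AN .
\end{equation}
Replacing $Y$ by $-Y$ if necessary, we may assume $h\ge0$.

Suppose first $h\ge m$. Then $N=\lambda_+$ and $0\le y\le N$, so~\eqref{lam} gives
\[
N'\le-\beta(1-\xi)(N-y)-Ay .
\]
If $\xi\ge0$, then $y\ge h\ge N/2$ and $N'\le-AN/2$. If $\xi\le0$, then $N'\le-\min(\beta,A)N$. In both cases~\eqref{contr} holds.

Suppose now $h\le m$. Then $N=(2-\eta)m+\eta h\le2m$. By~\eqref{hm},
\[
N'=-\beta\big[(1-j)\Delta_0+j\Delta_1\big]-\eta Ay,
\]
where
\[
\Delta_0=(2-\eta)(m-\xi h)+\eta(h-\xi m),\qquad\Delta_1=\big[(2-\eta)(1+\xi^2)-2\eta\xi\big]m .
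\]
The identity $(m-\xi h)^2-(h-\xi m)^2=(1-\xi^2)(m^2-h^2)$ shows that $|h-\xi m|\le m-\xi h$. So $\Delta_0\ge m-\xi h$. Also $\Delta_1\ge m\ge\frac12(m-\xi h)$. Using $\beta\ge6\eta A$, we obtain
\[
N'\le-\eta A\big[3(m-\xi h)+h+\xi m\big].
\]
The bracket is affine in $\xi$. Its values at $\xi=1$ and $\xi=-1$ are $4m-2h$ and $2m+4h$, both at least $2m$. This proves~\eqref{contr}.

\medskip\noindent\emph{Step 4: conclusion when $\eps=0$.}
Define $S\ge s_0$ by $a(S)=3L$, and set
\[
\begin{gathered}
\alpha=S^{-1-\ell},\qquad J_1^2=\frac{s_1c(0)}{6L},\qquad g_1^2=4+\frac{4LS}{c(0)},\\
\mathcal B=\{\bs>0\ :\ s\le S,\ J\ge J_1,\ g\le g_1\}.
\end{gathered}
\]
For large $L$, the set $\mathcal B$ contains $\mathcal B_0$ and $\alpha\le\frac12$. By (H2), $\log a(S)\le KS^\ell\log S$. Thus
\begin{equation}\label{SL}
S^{9+4\ell}\le KL,\qquad\alpha\log L\le K,\qquad S/\alpha\le KL^{1/4}.
\end{equation}

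Invariance follows from~\eqref{scal}. First, $s'<0$ when $s=S$. Next, $g'\le0$ when $g\ge g_1$ and $s\le S$. Finally, $J'\ge0$ when $J\le J_1$ and $s\le S$. Indeed $\beta\ge2c/s\ge a$ if $s\le s_1$, and $\beta\ge3L\ge a$ if $s\ge s_1$.

The condition in~\eqref{contr} fails for a fixed $\eta$ when $J$ is large, so we let $\eta$ depend on $J$. By (H1) and (H2), $a(s)/(s\,c(s))$ is nondecreasing for $s\ge s_0$. Hence, for some constant $K_1$,
\[
A\le K_1S^\ell L\,\frac{s\,c(s)}{S\,c(S)}\qquad\text{for }s_0\le s\le S .
\]
Put
\[
J_0^2=\frac{S\,c(S)}{12K_1\alpha S^\ell L},\qquad\eta(t)=\alpha\min\Big(1,\frac{J_0^2}{J(t)^2}\Big).
\]
With this choice,
\begin{equation}\label{choice}
6\eta A\le\beta\ \text{ if }s\ge s_0,\qquad\qquad\beta\le6K_1\alpha S^\ell L\ \text{ if }J>J_0 .
\end{equation}
For $s<s_0$ we have $|a|+|A|\le K/s\le K/J_1\le KL^{1/2}$. There we use~\eqref{contr} with $A$ replaced by $0$, and treat $Ay$ as an error term. Since $|y|\le N$ and $|\partial_\eta N|\le N$, we find
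\[
(\log N)'\le-\eta A\,\mathbf 1_{s\ge s_0}+|\eta'|+KL^{1/2}.
\]

Almost everywhere on $\{J\le J_0\}$ we have $\eta=\alpha$ and $\eta'=0$. As $A\ge2a$ for $s\ge s_0$, it follows that
\[
(\log N)'+\tfrac\alpha2a\le KL^{1/2}.
\]
On $\{J>J_0\}$ we have $|\eta'|\le2\alpha(\beta+|a|)$, and $|a|\le a+KL^{1/2}=\beta-(\log J)'+KL^{1/2}$. Therefore
\[
(\log N)'+\tfrac\alpha2a\le5\alpha\beta-3\alpha(\log J)'+KL^{1/2}.
\]
We combine the two cases, using~\eqref{choice}, \eqref{SL} and $a=\beta-(\log J)'$:
\[
\Big(\log N-\frac\alpha2\log J+3\alpha\log\max(J,J_0)\Big)'+\frac\alpha2\beta\le K\big(\alpha^2S^\ell L+L^{1/2}\big)\le\frac{K\alpha L}S .
\]
On $\mathcal B$, the oscillation of $\alpha\log J$ is at most $\alpha\log(S/J_1)\le K$. Similarly $g_1^\alpha\le K$. Integrating and using~\eqref{compress}, we obtain, for $K_0$ large enough,
\begin{equation}\label{Nest}
N(t_2)\le K\,\Theta\,N(t_1).
\end{equation}

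By~\eqref{Ysize}, $|Y|\le SN$. On $\mathcal B_0$ we have $N\le C|Y|$. This gives~\eqref{Ya}. If $Y=E\bs+\bs E^\dagger$, then $m+|h|\le2|\bs^{-1/2}E\bs^{1/2}|\le2g|E|$, so $N(t_1)\le4g_1|E|$. By~\eqref{SL},
\begin{equation}\label{nine}
Sg_1\le KS^{3/2}L^{1/2}\le KLS^{-3-2\ell}=K\alpha^2L/S .
\end{equation}
This gives~\eqref{Yb}, after increasing $K_0$.

\medskip\noindent\emph{Step 5: the case $\eps>0$.}
By~\eqref{nu}, $\nu'=\rho\,(a-\eps c-\frac14\eps cg\nu)$. Choose $\nu_1\ge\max_{\mathcal B_0}|\nu|$ so large that $\nu\nu'\le0$ whenever $|\nu|\ge\nu_1$. This is possible for the following reasons.
\begin{itemize}
\item If $\nu<0$, then $s>2/\eps$, and $a$ is bounded below there.
\item If $\nu>0$ and $s\ge s_1$, then $s\in[s_1,2/\eps]$, and $a$ is bounded there.
\item If $\nu>0$ and $s\le s_1$, then $a-\eps c\le c(2/s-\eps)=\eps c\nu/g\le\frac14\eps cg\nu$.
\end{itemize}
When $|\nu|\le\nu_1$, the identity $2/(\eps s)=\rho/g=1+\nu/g$ shows that $s\ge1/C$, and that
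\begin{equation}\label{dich}
s\ge4/\eps\quad\Longrightarrow\quad g\le2\nu_1\ \text{ and }\ \rho\le\nu_1 .
\end{equation}
Define $S\ge s_0$ by $a(S)=2\eps LS$, so that $S^8\le KL$. Set
\[
\alpha=\frac1{\log L},\qquad g_1^2=4+\frac{16L}{\eps c(0)},\qquad\mathcal B=\{\bs>0:\ s\le S,\ |\nu|\le\nu_1,\ g\le g_1\}.
\]
This set is compact, since $2/(\eps J)=g+\nu$ is bounded on it. For large $L$ it contains $\mathcal B_0$, and it is invariant by~\eqref{scal} and~\eqref{dich}. By~\eqref{dich} again, $cg\le CL^{1/2}$ on $\mathcal B$.

The variations of $s$ and $J$ in the direction $Y$ are $sy$ and $Jh$. By~\eqref{y}, the variation of $\nu$ is
\[
\omega=-gy-\nu h=-\rho y+\nu\xi m .
\]
We now use the norm $N=\max\{m,|\omega|/(4\nu_1)\}$. Then $\rho|y|\le CN$, and $\beta|y|=\frac14\eps cg\rho|y|\le CL^{1/2}N$. From~\eqref{lam} and~\eqref{y},
\[
m'=-\beta\big[(1+\xi^2)m-(1-j)\xi y\big]\le-\beta m+CL^{1/2}N .
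\]
Linearizing~\eqref{nu}, and then substituting $h=y-\xi m$, gives
\[
\begin{aligned}
\omega'&=\rho(Ay-ah)-\eps\rho c\,(jy-h)-\beta\omega-\beta\nu\big((1+j)y-2h\big)\\
&=\big[-(A-a)(\omega-\nu\xi m)+\rho a\xi m\big]-\beta(\omega+2\nu\xi m)+O(L^{1/2}N).
\end{aligned}
\]
If $s<s_0$, then $a$ and $A$ are bounded, and the square bracket is also $O(L^{1/2}N)$. If $s\ge s_0$, then $0<a\le A-a$ and $\rho\le\nu_1$. In that case the bracket has the sign of $-\omega$ whenever $|\omega|\ge4\nu_1m$. Whichever term attains the maximum in $N$, we conclude that
\[
N'\le\big(-\tfrac12\beta+CL^{1/2}\big)N .
\]
For large $L$ we have $CL^{1/2}\le\alpha L/S$ and $g_1^\alpha\le K$. So~\eqref{compress} again gives~\eqref{Nest}, with $K_0=1$.

Since $1/\rho\le\eps S$, estimate~\eqref{Ysize} gives $|Y|\le CS^2N$, and~\eqref{Ya} follows. If $Y=V_E(\bs)$, then $\omega=0$, because $M$ does not appear in~\eqref{nu}. Moreover $m\le2g|E|$. Finally $S^3\le KL^{3/8}$, so $CS^2g_1\le\alpha^2L/S$ for large $L$. This gives~\eqref{Yb}.
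\qed

\subsubsection{Proof of the main theorem~\ref{th:main}}

Apply Proposition~\ref{prop:local} in the positive definite cone, and suppose that $T_\star<\infty$.

\medskip\noindent\emph{Step 1: integrability.}
Let $b(s)=s^{-1}a(s)\mathbf 1_{s>s_0}$. By (H2), $s\le K(1+b)^{1/8}$. By~\eqref{scal},
\[
d_ts\le s^2\big(K(1+|\nabla v|)-b\big)\qquad\text{where }s>s_0 .
\]
For $p\ge2$, the function $\Phi(s)=\int_0^sb(\varsigma)^{p-1}\varsigma^{-2}\,\mathrm d\varsigma$ therefore satisfies
\[
d_t\Phi(s)+b^p\le K(1+|\nabla v|)\,b^{p-1}.
\]
Integrating over $Q_t$ and using Young's inequality, we get
\begin{equation}\label{Lp}
\|b\|_{L^p(Q_t)}+\|\bs\|_{L^{8p}(Q_t)}^8\le C\big(1+\|\nabla v\|_{L^p(Q_t)}\big).
\end{equation}
The energy inequality gives $\|\nabla v\|_{L^2(Q_t)}\le\|v_\ini\|_{L^2}+\|\bs\|_{L^2(Q_t)}$. With~\eqref{Lp} for $p=2$, this shows that $\bs\in L^{16}(Q_{T_\star})$. The first part of Lemma~\ref{lem:vel} and~\eqref{Lp} now show that $\nabla v$, $\bs$ and $b$ lie in every $L^p(Q_{T_\star})$. So does $d_t\bs$, because
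\[
|d_t\bs|\le K(1+s)^2(1+|\nabla v|+b).
\]
By the second part of the lemma,
\begin{equation}\label{split}
v=\mathcal S\bs+w,\qquad\sup_{t<T_\star}\|\nabla w(t)\|_{C^{\alpha_0}}\le C .
\end{equation}

Let $\tau>0$ be a small number, to be fixed below in terms of constants of type $K$ only. After moving the origin of time, we may assume $T_\star\le\tau$. Let $\mathcal B_0$ be the convex hull of the range of $\bs(0)$.

\medskip\noindent\emph{Step 2: a common equation for two particles.}
Let $x_1(t),x_2(t)$ be distinct particle paths, lifted to $\R^2$ in the periodic case. Let $\bs_i$ and $M_i$ be the stress and velocity gradient along them, and let $z=x_1-x_2$. Two points of $\overline\Omega$ can be joined in $\overline\Omega$ by a curve of length at most $K|z|$. So $\zeta=z'-M_1z$ satisfies, for all $0<\alpha\le1$,
\[
|\zeta|\le K|z|\min\big(\|\nabla v\|_{L^\infty},\ [\nabla v]_\alpha|z|^\alpha\big).
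\]
Define $\bar M$ by adding to $M_1$ the symmetric trace-free matrix which maps $z$ to $\zeta$. That matrix has norm $\sqrt2|\zeta|/|z|$. Thus $\bar M$ is continuous and trace-free, and for some $K_2\ge1$,
\begin{equation}\label{Mbar}
z'=\bar Mz,\qquad|\bar M|\le K_2\|\nabla v\|_{L^\infty},\qquad|M_i-\bar M|\le K[\nabla v]_\alpha|z|^\alpha .
\end{equation}

Fix $T<T_\star$ and put $L=K_2\|\nabla v\|_{L^\infty(Q_T)}$. Our goal is to bound $L$ independently of $T$. We may therefore assume that $L$ is so large that Proposition~\ref{prop:ode} applies, with $\alpha\le\min(\alpha_0,\frac12)$. Then $\bs$ takes its values in $\mathcal B$ on $Q_T$.

Let $\Psi_{t,t'}$ be the flow of~\eqref{ode} with matrix $\bar M$, from time $t'$ to time $t$. Differentiating $\Psi_{t,t'}(\bs_i(t'))$ with respect to $t'$ gives the classical Alekseev--Gr\"obner formula
\[
\bs_i(t)=\Psi_{t,0}(\bs_i(0))+\int_0^t\mathrm D\Psi_{t,t'}(\bs_i(t'))\,\big[V_{M_i-\bar M}(\bs_i)(t')\big]\,\mathrm dt'.
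\]
Subtract the formulas for $i=1$ and $i=2$, and divide by $|z(t)|^\alpha$. Estimate the first terms by~\eqref{Ya}, applied along the segment $[\bs_1(0),\bs_2(0)]\subset\mathcal B_0$. Estimate the integrals by~\eqref{Yb} and~\eqref{Mbar}. All powers of $|z|$ cancel, and the supremum over pairs of particles gives
\begin{equation}\label{volterra}
[\bs(t)]_\alpha\le CL\,\mathrm e^{\Gamma t}+K\Gamma\int_0^t\mathrm e^{\Gamma(t-t')}\,\alpha\,[\nabla v(t')]_\alpha\,\mathrm dt',\qquad t\le T .
\end{equation}

\noindent\emph{Step 3: closing the estimate.}
By~\eqref{split} and Lemma~\ref{lem:schauder}, $\alpha[\nabla v]_\alpha\le K[\bs]_\alpha+CL$. Gronwall's lemma, applied to $\mathrm e^{-\Gamma t}[\bs(t)]_\alpha$ in~\eqref{volterra}, yields
\[
\|\bs(t)\|_{C^\alpha}\le CL\,\mathrm e^{K\Gamma\tau},\qquad t\le T .
\]
Insert this in the second estimate of Lemma~\ref{lem:schauder}. Since $S\Gamma/\alpha=K_0L$ and $S/\alpha\le L^{1/2}$, we obtain
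\[
L\le C+\frac{KS}\alpha\big(C+\log L+K\Gamma\tau\big)\le CL^{1/2}\log L+K_3\,\tau L .
\]
The constant $K_3$ depends neither on the solution nor on $\tau$. We choose $\tau=1/(2K_3)$ and conclude that $L\le C$, uniformly in $T<T_\star$.

Thus $\nabla v$ is bounded on $Q_{T_\star}$. By the first part of Proposition~\ref{prop:ode}, $\bs$ stays in a compact set of positive definite matrices. This contradicts Proposition~\ref{prop:local}.
\qed

\section{Another model, and an example of blow-up}\label{sec:others}

\subsection{The extended pom-pom (XPP) model}\label{sec:xpp}

We consider the single-equation XPP law of~\cite{VPB}, written for $2\times2$ tensors, so that the factor $3$ of the original becomes $2$. Its parameters are the ratio of relaxation times $\kappa_1>0$, the branching parameter $\kappa_2>0$ and the anisotropy $\vartheta\in[0,1)$. With the backbone stretch $\Lambda=\sqrt{\tr\bs/2}$, it reads
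\begin{equation}\label{xpp}
\begin{gathered}
\ucd+f(\bs)\,\bs+\vartheta(\bs-\bd)^2=\bd,\\
f(\bs)=2\kappa_1\mathrm e^{\kappa_2(\Lambda-1)}\Big(1-\frac1\Lambda\Big)+\frac1{\Lambda^2}\Big(1-\frac\vartheta2|\bs-\bd|^2\Big).
\end{gathered}
\end{equation}

\begin{theorem}[global existence for the XPP model]\label{th:xpp}
Let $d=2$, and replace the constitutive law in~\eqref{sys} by~\eqref{xpp}. For every $v_\ini\in D^r_q$, and every $\bs_\ini\in W^{1,q}$ which is positive definite on $\overline\Omega$, there is a unique global strong solution.
\end{theorem}

\pf{Theorem~\ref{th:xpp}}
Using $\bs^2=s\bs-J^2\bd$, we rewrite~\eqref{xpp} as $\ucd+a(s)\bs=c\,\bd+W(\bs)$, where
\[
c=1-\vartheta,\qquad a(s)=2\kappa_1\mathrm e^{\kappa_2(\Lambda-1)}\Big(1-\frac1\Lambda\Big)+\frac{2c}s,\qquad W(\bs)=\vartheta J^2\Big(\bd-\frac2s\bs\Big).
\]
Assumptions (H1)--(H3) hold with $\ell=\frac12$. If $\vartheta=0$, the result is therefore a case of Theorem~\ref{th:main}. Otherwise we check that $W$ does not affect its proof for $\eps=0$.

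The term $W$ is smooth on the positive definite cone, so Proposition~\ref{prop:local} holds with the same proof. It is trace-free and $O(s^2)$, so~\eqref{Lp} and~\eqref{split} are unchanged. It adds $\frac\vartheta2(s-4J^2/s)\ge0$ to $(\log J)'$ and nothing to $s'$, so $\mathcal B$ remains invariant.

Next, $\mathrm DW(\bs)[Y]=2hW-2\vartheta J^2s^{-1}(Y-y\bs)$. Since $|J^2\bs^{-1}|\le s$ and $J^2\le s^2$,
\[
|\bs^{-1/2}W\bs^{-1/2}|\le Ks,\qquad|\bs^{-1/2}\,\mathrm DW(\bs)[Y]\,\bs^{-1/2}|\le Ks\,(m+|h|).
\]
Hence $W$ changes $(\log n)'$, $(\log J)'$ and $(\log N)'$ by $O(S)$. As $S\le L^{1/2}$, these changes are absorbed in the error terms $KL^{1/2}$, at the cost of increasing $K_0$. The rest of the proof is identical.
\qed

\subsection{Example of ``bad'' data for the PEC model}

\pf{Proposition~\ref{prop:blow}}
Put $J=\sqrt{\mu_1\mu_2}$ and $k=\sqrt J\,|\sqrt{\mu_1}-\sqrt{\mu_2}|$. The matrix
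\[
\bs_\ini=\begin{pmatrix}\mu_1+\mu_2-J&-k\\-k&J\end{pmatrix}
\]
has eigenvalues $\mu_1$ and $\mu_2$.

Suppose that a strong solution exists on $[0,T]$. By uniqueness it does not depend on $x_1$. The velocity is divergence-free with zero mean, so $v=(U(t,x_2),0)$ and
\[
\partial_tU-\partial_2^2U=\partial_2\sigma_{12}.
\]
Introduce the shear strain $\gamma=\int_0^t\partial_2U$, the matrix $F=\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$ and the positive function $P=\exp(\eps\int_0^tM:\bs)$. By~\eqref{ode}, $P\bs=F\bs_\ini F^\dagger$. Thus $\partial_tP=\eps(J\gamma-k)\partial_t\gamma$, and
\[
P=1-\eps k\gamma+\tfrac\eps2J\gamma^2,\qquad\sigma_{12}=\frac{J\gamma-k}P .
\]
The minimum of this polynomial in $\gamma$ is $1-\frac\eps2(\sqrt{\mu_1}-\sqrt{\mu_2})^2\le0$. So it has a smallest root $\gamma_\star\in(0,k/J]$. Since $P>0$, continuity gives $\gamma<\gamma_\star$ everywhere, and hence $\sigma_{12}<0$. There is also a constant $B$, independent of $U_0$, such that $|\sigma_{12}|\le B$ wherever $\gamma\le\gamma_\star/2$. Decreasing $T$, we may assume $BT\le\gamma_\star/4$.

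Integrating Duhamel's formula in time gives
\[
\gamma(t)=U_0(1-\mathrm e^{-t})\cos x_2+\int_0^t\big(\mathrm e^{(t-t')\partial_2^2}\sigma_{12}(t')-\sigma_{12}(t')\big)\,\mathrm dt'.
\]
The heat semigroup preserves the sign of $\sigma_{12}$, so
\[
\gamma(t,x_2)\le U_0(1-\mathrm e^{-t})\cos x_2+\int_0^t|\sigma_{12}(t',x_2)|\,\mathrm dt'.
\]
At a point where $\cos x_2\le0$, a continuity argument shows that $\gamma$ stays below $\gamma_\star/2$ on $[0,T]$. At such a point, therefore,
\[
\gamma(T,x_2)\le U_0(1-\mathrm e^{-T})\cos x_2+\gamma_\star/4 .
\]
At the other points $\gamma<\gamma_\star$. Since $\gamma$ has zero mean,
\[
0=\int_0^{2\pi}\gamma(T,x_2)\,\mathrm dx_2\le-2U_0(1-\mathrm e^{-T})+2\pi\gamma_\star .
\]
This is false when $U_0$ is large.
\qed

\begin{remark}
The same example works on $\T^3$ if we add the diagonal entry $\sigma_{33}=J$. Then $\tr\bs_\ini-3(\det\bs_\ini)^{1/3}=(\sqrt{\mu_1}-\sqrt{\mu_2})^2$, so the constant $2$ in~\eqref{new} is also optimal for $d=3$. The example shows in addition that the introductory statement~\cite[Theorem 1.1]{Chupin} must be read with a restriction on the initial stress, such as~\eqref{old} or~\eqref{new}.
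\end{remark}

\section{Conclusion: how much relaxation is needed?}\label{sec:conclusion}

Without relaxation, the PEC model is globally well posed up to the threshold~\eqref{new}, and blow-up occurs at that threshold. With sufficiently strong polynomial relaxation, planar flows need neither Larson's term nor any restriction on the size of the stress.

We have not determined the weakest admissible growth of $a$. For $\eps=0$, balancing stretching against relaxation singles out linear growth as critical. Our exponent $9$ comes from~\eqref{nine}, and we do not claim that it is optimal. Assumption (H1) excludes the superlinear Phan-Thien--Tanner laws, in which $c$ is proportional to $a$. Finally, Proposition~\ref{prop:ode} is two-dimensional, and we do not know whether Theorem~\ref{th:main} holds for $d=3$, even without the convective term.

\section*{Appendix - Notations}

\paragraph{Tensors.}
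The identity is $\bd$, the transpose of $M$ is $M^\dagger$, and $M:\bs=M_{ij}\sigma_{ij}$. The norm $|\cdot|$ is the Frobenius norm. For $z\in\R^2$ we write $z^\perp=(-z_2,z_1)$.

\paragraph{Derivatives.}
With $M_{ij}=\partial_jv_i$, we set $Dv=\frac12(M+M^\dagger)$, $d_t=\partial_t+v\cdot\nabla$ and $\ucd=d_t\bs-M\bs-\bs M^\dagger$.

\paragraph{Function spaces.}
The H\"older seminorm is $[f]_\alpha=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\alpha$, and $\|f\|_{C^\alpha}=\|f\|_{L^\infty}+[f]_\alpha$. The space $D^r_q$ is the real interpolation space, with parameters $(1-\frac1r,r)$, between the solenoidal $L^q$ fields and the domain of the Stokes operator. The torus is $\T^d=(\R/2\pi\mathbb Z)^d$. On it boundary conditions are omitted, and steady Stokes solutions and their forces have zero mean. The mean of $v$ is conserved, and it is subtracted before (S3) or (S4) is applied.

\end{document}
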